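\documentclass[11pt,twoside,english]{article}
\usepackage{amssymb,amsmath,babel}

\newtheorem{ThmI}{Theorem}
\newtheorem{CorI}[ThmI]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathcal B}
\newcommand{\nn}{\mathfrak n}
\newcommand{\SL}{{\bf SL}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\title{Rankin--Cohen brackets in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} {\footnotesize We classify the $\SL_2$-covariant bilinear
differential operators on the line over a field of characteristic $p>0$, for all
primes, weights and orders. For given weights and order they form a space of
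dimension one or two. A condition on one row of Pascal's triangle modulo $p$
decides between the two cases, and we give a basis in each. Unlike in
characteristic zero, a second bracket occurs for infinitely many orders whenever
both weights are at least $2$. We deduce the list of all Rankin--Cohen brackets
of Drinfeld modular forms, of all transvectants of binary forms, and of the fixed
points of maximal Young subgroups on two-part Specht modules. We also list the
operators invariant under the Lie algebra alone, which answers a question of
Bovdi and Leites.}

\section{Introduction}

Certain bilinear combinations of the derivatives of two modular forms are again
modular. They were found by Rankin \cite{Ra} and Cohen \cite{Co}, and they are the
operators that Gordan \cite{Gor} used, under the name of transvectants, in the
invariant theory of binary forms. Over the complex numbers all such operators are
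known.

Uchino and Satoh \cite{US} carried Cohen's construction over to Drinfeld modular
forms, with hyperderivatives in place of derivatives, and the resulting brackets
were studied further by Chen and Gezmi\c{s} \cite{CG}. Are these the only
brackets in characteristic $p$? We will see that they are not, and we will
determine all the others.

\medskip

\noindent{\bf The classical framework.}
For $k\in\ZZ$ and an invertible matrix $\gamma$ with lower row $(c,d)$, we write
$(f|_k\gamma)(z)=(cz+d)^{-k}f(\gamma z)$. Cohen's bracket of order $n$ is
\begin{equation}\label{cohen}
[f,g]_n=\sum_{j=0}^n(-1)^j\binom{n+k-1}{n-j}\binom{n+l-1}{j}f^{(j)}g^{(n-j)},
\end{equation}
and it satisfies $[f|_k\gamma,g|_l\gamma]_n=[f,g]_n|_{k+l+2n}\gamma$ for
$\gamma\in\SL_2(\CC)$. For positive weights it is the only operator with this
property, up to a scalar (see \cite{Za}). For arbitrary weights, the space of such
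operators has dimension one, except when
\begin{equation}\label{char0}
k=-\mu,\quad l=-\nu,\quad \mu,\nu\ge0,\quad \max(\mu,\nu)<n\le\mu+\nu+1,
\end{equation}
in which case it has dimension two. We refer to El Gradechi \cite{EG} and to
Kobayashi and Pevzner \cite[Section 9]{KP}.

\medskip

\noindent{\bf The framework of characteristic $p$.}
Let $C$ be an algebraically closed field of characteristic $p>0$. The
hyperderivatives of $f\in C(z)$ are defined by
$f(z+\varepsilon)=\sum_{j\ge0}(D_jf)(z)\varepsilon^j$. A \emph{bidifferential
operator} is a finite sum $B(f,g)=\sum\lambda_{i,j}(z)\,D_if\,D_jg$ with
$\lambda_{i,j}\in C(z)$. It is \emph{covariant of weights $(k,l;w)$} if
$$B(f|_k\gamma,g|_l\gamma)=B(f,g)|_w\gamma\qquad
\text{for all }f,g\in C(z),\ \gamma\in\SL_2(C).$$
A non-zero covariant operator has $w=k+l+2n$ for some $n\ge0$, and is of the form
\begin{equation}\label{shape}
B(f,g)=\sum_{j=0}^n\lambda_j\,D_jf\,D_{n-j}g,\qquad\lambda_j\in C
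\end{equation}
(Lemma \ref{equations}). We denote by $\BB_n(k,l)$ the space of covariant
operators of weights $(k,l;k+l+2n)$, and we call its elements \emph{brackets}.

Let $Q$ be a power of $p$. Let $u,v\in\{0,\ldots,Q-1\}$ be the residues of $k-1$
and $l-1$ modulo $Q$, and put $M=n+u+v-Q$. We say that $Q$ is \emph{critical} for
$(k,l,n)$ if
\begin{equation}\label{crit}
\max(u,v)\le M<Q\quad\text{and}\quad
\binom{M}{r}\equiv0\pmod p\ \text{ for }u\le r\le M-v.
\end{equation}
The range of $r$ may be empty. The triple $(k,l,n)$ is \emph{exceptional} if some
power of $p$ is critical for it. Our main result is the following.

\begin{ThmI}\label{main}
Let $k,l\in\ZZ$ and $n\ge0$. The space $\BB_n(k,l)$ has dimension $2$ if
$(k,l,n)$ is exceptional, and dimension $1$ otherwise.
\end{ThmI}

The brackets can be written down. The space $\BB_n(k,l)$ depends only on $k$ and
$l$ modulo any power of $p$ greater than $n$ (Section \ref{basic}), so the
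positivity assumption in (i) below is no restriction.

\begin{ThmI}\label{bases}
\emph{(i)} Let $k,l\ge1$ and $N=k+l+n-2$. Let $p^\kappa$ be the largest power of
$p$ dividing all the integers $\binom{N}{k-1+j}$, $0\le j\le n$. Then
$$\Theta(f,g)=\sum_{j=0}^n(-1)^jp^{-\kappa}\binom{N}{k-1+j}D_jf\,D_{n-j}g$$
is a non-zero bracket. It spans $\BB_n(k,l)$ if $(k,l,n)$ is not exceptional.

\emph{(ii)} If $Q$ is critical for $(k,l,n)$, a basis of $\BB_n(k,l)$ is given by
\begin{align*}
B_1(f,g)&=\sum_{r=u}^M(-1)^r\binom Mr D_{r-u}f\,D_{n-r+u}g,\\
B_2(f,g)&=\sum_{r=v}^M(-1)^r\binom Mr D_{n-r+v}f\,D_{r-v}g.
\end{align*}
\end{ThmI}

The operator $\Theta$ is Cohen's bracket (\ref{cohen}), written with
hyperderivatives and rescaled so as to have a non-zero reduction modulo $p$.

When $Q>n$, the range in (\ref{crit}) is empty, and the condition says that
(\ref{char0}) holds after changing $k$ and $l$ by multiples of $Q$. The critical
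powers $Q\le n$ have no counterpart over $\CC$. For instance, if $k=l=3$ and
$1\le i<e$, then $Q=p^e$ is critical for $n=p^e+p^i-3$, and
$$D_{p^i-1}f\,D_{p^e-2}g-D_{p^i-2}f\,D_{p^e-1}g$$
is a bracket, as is the operator obtained by exchanging $f$ and $g$. More
generally:

\begin{CorI}\label{count}
Let $k,l\ge1$. If $\min(k,l)=1$, then $\dim\BB_n(k,l)=1$ for all $n$. Otherwise,
the number of orders $n\le Y$ with $\dim\BB_n(k,l)=2$ is
$$\tfrac12\,(\min(k,l)-1)(\log_pY)^2+O_{k,l,p}(\log Y).$$
\end{CorI}

We now turn to modular forms. Let $A=\FF_q[T]$, where $q$ is a power of $p$. For
the next statement, $C$ is the completion of an algebraic closure of
$\FF_q((1/T))$. If $\nn\in A$ is monic and non-constant, $M_k(\nn)$ denotes the
space of Drinfeld modular forms of weight $k$ for the principal congruence
subgroup $\Gamma(\nn)$.

\begin{ThmI}\label{drinfeld}
Let $k,l\ge1$, and let $B$ be an operator of the form (\ref{shape}). Then $B$ maps
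$M_k(\nn)\times M_l(\nn)$ into $M_{k+l+2n}(\nn)$ for every $\nn$ if and only if
$B\in\BB_n(k,l)$. In this case its values are cusp forms when $n\ge1$, and they
are not all zero when $B\ne0$.
\end{ThmI}

Thus the second bracket is a new operation on Drinfeld modular forms.

The same criterion settles two questions of modular representation theory. Let
$V_\mu$ be the $\SL_2(C)$-module of binary forms of degree $\mu$. Let
$S^{(m-n,n)}$ be the Specht module over $C$ of the symmetric group
$\mathfrak S_m$ attached to the partition $(m-n,n)$.

\begin{ThmI}\label{transv}
Let $\mu,\nu,n\ge0$ with $2n\le\mu+\nu$. Put $\delta=1$ if $n\le\min(\mu,\nu)$,
and $\delta=0$ otherwise. Put $\chi=1$ if $(-\mu,-\nu,n)$ is exceptional, and
$\chi=0$ otherwise. Then
$$\dim\Hom_{\SL_2}(V_\mu\otimes V_\nu,V_{\mu+\nu-2n})
=\dim\bigl(S^{(\mu+\nu-n,n)}\bigr)^{\mathfrak S_\mu\times\mathfrak S_\nu}
=\delta+\chi.$$
\end{ThmI}

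Here $\delta$ is the Clebsch--Gordan multiplicity of characteristic zero. For
$\nu=0$ and $n\ge1$, the condition $\chi=1$ says that $\mu-n\equiv-1$ modulo the
least power of $p$ greater than $n$. This is the two-part case of James's theorem
on the invariants of Specht modules \cite[Theorem 24.4]{Ja}. Fixed points of
proper subgroups were studied by Hemmer \cite{He} and by Donkin and Geranios
\cite{DG1}, and binomial systems resembling ours are solved in \cite{DG2} in order
to compute first cohomology groups. We have not found Theorem \ref{transv} in the
literature.

Theorems \ref{main} and \ref{bases} are proved in Sections \ref{symbols} and
\ref{proofs}. We attach to $B$ a truncated polynomial in two variables, and
covariance becomes invariance under simultaneous translation. We then impose the
vanishing of the hyperderivatives of orders $1,p,p^2,\ldots$ one after the other.
Passing through these successive kernels is a known technique for iterative
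derivations; see \cite{MP} and \cite[Section 5]{BP}. Each step leads to a two-term
recurrence. The main point is that the truncation can remove an equation from this
recurrence only once, at the last step. The missing equation accounts for the
second bracket.

\medskip

\noindent\emph{Remarks about the Lie algebra.}
One may ask only for invariance under $\mathfrak{sl}_2$, acting on weighted
densities over an algebra of divided powers. Bouarroudj and Leites \cite{BL}
studied the bilinear operators invariant under all vector fields in this setting,
and computed transvectants, mainly for $p=2$. Bovdi and Leites \cite{BvL1,BvL2}
state as an open problem the determination of all the $\mathfrak{sl}_2$-invariant
ones. This problem is much easier than the problem for the group, since a single
recurrence is involved. We solve it in Section \ref{lie}. We do not treat
operators with three or more arguments, nor partitions with more than two parts.

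\section{Basic properties of covariant operators.}\label{basic}

We use the binomial coefficients $\binom xi$ for all $x\in\ZZ$ and $i\ge0$. They
are the coefficients of $(1+\varepsilon)^x$, and they satisfy
$\binom xi=(-1)^i\binom{i-x-1}{i}$. If $Q>i$ is a power of $p$, the class of
$\binom xi$ modulo $p$ depends only on $x$ modulo $Q$. For $\gamma\in\GL_2(C)$ with
lower row $(c,d)$ we put $X_\gamma=c/(cz+d)$.

The following formula is \cite[Lemma 3.4]{BP}. We include a short proof, which
applies equally to rational functions and to holomorphic functions on the Drinfeld
upper half-plane.

\begin{Lemma}\label{transf}
For $k\in\ZZ$ and $j\ge0$ we have
$$(\det\gamma)^j\,(D_jf)|_{k+2j}\gamma
=\sum_{i=0}^j\binom{k+j-1}{j-i}X_\gamma^{j-i}D_i(f|_k\gamma).$$
\end{Lemma}

\Proof Put $\eta=\varepsilon/(1+X_\gamma\varepsilon)$. Then
$\varepsilon=\eta/(1-X_\gamma\eta)$ and
$\gamma(z+\varepsilon)=\gamma z+(\det\gamma)(cz+d)^{-2}\eta$. With
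$\varphi=f|_k\gamma$ we get
\begin{align*}
f\bigl(\gamma z+(\det\gamma)(cz+d)^{-2}\eta\bigr)
&=(cz+d)^k(1+X_\gamma\varepsilon)^k\varphi(z+\varepsilon)\\
&=(cz+d)^k\sum_{i\ge0}(D_i\varphi)(z)\,\eta^i(1-X_\gamma\eta)^{-k-i}.
\end{align*}
It remains to compare the coefficients of $\eta^j$.\fin

For an operator $B$ of the form (\ref{shape}) and for $i,i'\ge0$ with $i+i'\le n$,
we set
\begin{equation}\label{Eii}
E_{i,i'}=\sum_{j=i}^{n-i'}\lambda_j\binom{k-1+j}{j-i}\binom{l-1+n-j}{n-j-i'}.
\end{equation}
Note that $E_{i,n-i}=\lambda_i$. Lemma \ref{transf} gives
\begin{multline}\label{defect}
(\det\gamma)^nB(f,g)|_{k+l+2n}\gamma-B(f|_k\gamma,g|_l\gamma)\\
=\sum_{i+i'<n}E_{i,i'}\,X_\gamma^{n-i-i'}D_i(f|_k\gamma)\,D_{i'}(g|_l\gamma).
\end{multline}

\begin{Lemma}\label{equations}
A non-zero covariant operator of weights $(k,l;w)$ has the form (\ref{shape}),
with $w=k+l+2n$. An operator of the form (\ref{shape}) lies in $\BB_n(k,l)$ if and
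only if $E_{i,i'}=0$ whenever $i+i'<n$.
\end{Lemma}

\Proof Any finite number of hyperderivatives of a polynomial can be prescribed at
a point. Hence a bidifferential operator determines its coefficients. Covariance
under the translations forces the $\lambda_{i,j}$ to be constant. Covariance under
$\mathrm{diag}(t,t^{-1})$ gives $t^{k+l+2i+2j}=t^w$ for all $t\in C^\times$
whenever $\lambda_{i,j}\ne0$. This proves the first assertion. The second follows
from (\ref{defect}): we take $\gamma$ with $c\ne0$, and we prescribe the
hyperderivatives of $f|_k\gamma$ and $g|_l\gamma$ at a point which is not a pole
of $X_\gamma$.\fin

By (\ref{Eii}), the space $\BB_n(k,l)$ depends only on $k$ and $l$ modulo any
power of $p$ greater than $n$, as stated in the introduction.

We end this section with an elementary fact that will be used twice.

\begin{Lemma}\label{recurrence}
Let $J$ be a finite non-empty interval of $\ZZ$, and let $\xi_j,\eta_j\in C$ for
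$j\in J$. Consider the system
$$\xi_j\rho_j+\eta_{j+1}\rho_{j+1}=0\qquad(j,\,j+1\in J).$$
Cut $J$ between $j$ and $j+1$ whenever $\xi_j\eta_{j+1}=0$. Call a piece $[s,t]$
\emph{free} if
$$(s=\min J\text{ or }\eta_s=0)\quad\text{and}\quad(t=\max J\text{ or }\xi_t=0).$$
Then the space of solutions has a basis with one vector for each free piece, and
the support of this vector is that piece.
\end{Lemma}

\Proof The equations inside a piece have both coefficients non-zero. They leave
one parameter, and a non-zero solution of them vanishes nowhere on the piece. An
equation at a cut involves at most one unknown, which it forces to be zero. The
free pieces are those which no such equation affects.\fin

\section{Symbols and hyperderivatives}\label{symbols}

Throughout this section $k$, $l$ and $n$ are fixed, and we put
$$a=k-1,\qquad b=l-1,\qquad N=a+b+n.$$

\subsection{The symbol of an operator}

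We define operators $\partial_t$ on $C[x^{\pm1},y^{\pm1}]$ by the expansion
$$P(x+\varepsilon,y+\varepsilon)=\sum_{t\ge0}(\partial_tP)\,\varepsilon^t.$$
They satisfy $\partial_s\partial_t=\binom{s+t}{s}\partial_{s+t}$. The monomials
$x^ry^s$ with $r<a$ or $s<b$ span a subspace which is stable under every
$\partial_t$, since these operators do not raise exponents. Let $R$ be the
quotient by this subspace, and let $R_m$ be its homogeneous part of degree $m$.
We have $R_m=0$ for $m<a+b$.

The \emph{symbol} of the operator (\ref{shape}) is
$$\sum_{j=0}^n\lambda_j\,x^{a+j}y^{b+n-j}\in R_N.$$
By (\ref{Eii}), its image under $\partial_t$ is
$\sum_{i+i'=n-t}E_{i,i'}\,x^{a+i}y^{b+i'}$. So Lemma \ref{equations} identifies
$\BB_n(k,l)$ with
$$H=\{P\in R_N:\ \partial_tP=0\text{ for all }t\ge1\}.$$
We will approach $H$ through the decreasing sequence of spaces
$$K_e=\{P\in R_N:\ \partial_tP=0\text{ for }1\le t<p^e\},\qquad e\ge0.$$
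If $p^e\le t<p^{e+1}$, then $\partial_t$ is a non-zero multiple of
$\partial_{t-p^e}\partial_{p^e}$. Hence $K_{e+1}$ is the kernel of
$\partial_{p^e}$ on $K_e$.

\subsection{Visible pairs}

Fix $e\ge0$, put $Q=p^e$, and write $N=hQ+M$ with $h\in\ZZ$ and $0\le M<Q$. We
will see in Lemma \ref{critical} that, when $Q$ is critical, this $M$ agrees with
the one in (\ref{crit}). For $(\alpha,\beta)\in\ZZ^2$, let $P(\alpha,\beta)$ be the
class in $R$ of
$$(x-y)^Mx^{\alpha Q}y^{\beta Q}.$$
Since $x-y$ is invariant under translation and
$(x+\varepsilon)^Q=x^Q+\varepsilon^Q$, we have
\begin{equation}\label{action}
\begin{aligned}
\partial_tP(\alpha,\beta)&=0\qquad\text{if }Q\nmid t,\\
\partial_{tQ}P(\alpha,\beta)&=\sum_{i+i'=t}\binom\alpha i\binom\beta{i'}
P(\alpha-i,\beta-i').
\end{aligned}
\end{equation}

We call $(\alpha,\beta)$ \emph{visible} if $P(\alpha,\beta)\ne0$. This means that
there is an integer $r$ with
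\begin{equation}\label{visible}
0\le r\le M,\quad p\nmid\binom Mr,\quad \alpha Q+r\ge a,\quad\beta Q+M-r\ge b.
\end{equation}
The values $r=0$ and $r=M$ always satisfy the first two conditions. As $M<Q$,
different pairs involve disjoint sets of monomials. So the $P(\alpha,\beta)$
attached to visible pairs are linearly independent.

Let $J$ be the finite set of those $\alpha$ for which $(\alpha,h-\alpha)$ is
visible, and let $L_e\subset R_N$ be the space with basis $P(\alpha,h-\alpha)$,
$\alpha\in J$. By (\ref{action}), we have $L_e\subset K_e$.

\begin{Lemma}\label{pairs}
\begin{enumerate}
\item[\emph{(i)}] If $(\alpha,\beta)$ is visible, $\alpha'\ge\alpha$ and
$\beta'\ge\beta$, then $(\alpha',\beta')$ is visible. In particular, if moreover
$\alpha+\beta=h-t$ with $t\ge0$, then $\alpha,\ldots,\alpha+t\in J$.
\item[\emph{(ii)}] The set $J$ is an interval.
\item[\emph{(iii)}] If $\alpha,\alpha+1\in J$ and $|J|\ge3$, then
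$(\alpha,h-\alpha-1)$ is visible.
\end{enumerate}
\end{Lemma}

\Proof Part (i) is clear from (\ref{visible}). For the other two parts, we note
that $\alpha\in J$ implies
\begin{equation}\label{ends}
\alpha Q+M\ge a\quad\text{and}\quad(h-\alpha)Q+M\ge b.
\end{equation}

(ii) Let $\alpha_1<\alpha<\alpha_2$ with $\alpha_1,\alpha_2\in J$. Since $M<Q$, the
inequalities (\ref{ends}) for $\alpha_1$ and $\alpha_2$ give $\alpha Q>a$ and
$(h-\alpha)Q>b$. Hence $\alpha\in J$.

(iii) Put $\beta=h-\alpha-1$. By (\ref{ends}) for $\alpha$ and $\alpha+1$, we have
$\alpha Q+M\ge a$ and $\beta Q+M\ge b$. By (ii), $J$ contains $\alpha-1$ or
$\alpha+2$. In the first case $\alpha Q>a$, and (\ref{visible}) holds with $r=0$.
In the second case $\beta Q>b$, and (\ref{visible}) holds with $r=M$.\fin

The assumption $|J|\ge3$ in (iii) cannot be dropped. The next Lemma shows that the
cases where the conclusion fails are exactly those described by (\ref{crit}).

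\begin{Lemma}\label{critical}
The power $Q$ is critical for $(k,l,n)$ if and only if $J=\{\alpha,\alpha+1\}$ for
some $\alpha$ and $(\alpha,h-\alpha-1)$ is not visible. In this case
$L_e\subset H$, and the symbols of $B_1$ and $B_2$ form a basis of $L_e$.
\end{Lemma}

\Proof Suppose that $J=\{\alpha,\alpha+1\}$ and that $(\alpha,\beta)$ is not
visible, where $\beta=h-\alpha-1$. As above, $\alpha Q+M\ge a$ and
$\beta Q+M\ge b$. Since (\ref{visible}) fails for $r=0$ and for $r=M$, we have
$\alpha Q<a$ and $\beta Q<b$. Thus $u=a-\alpha Q$ and $v=b-\beta Q$ lie in $[1,M]$,
and they are the residues of $a$ and $b$ modulo $Q$. From $N=(\alpha+\beta+1)Q+M$
we get $M=n+u+v-Q$. The failure of (\ref{visible}) means that $p$ divides
$\binom Mr$ for $u\le r\le M-v$. So $Q$ is critical.

Conversely, let $Q$ be critical, and write $a=\alpha Q+u$, $b=\beta Q+v$. Then
$$N=(\alpha+\beta+1)Q+(n+u+v-Q),$$
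and the last term lies in $[0,Q)$. So it equals $M$, and $h=\alpha+\beta+1$. As
$M\ge\max(u,v)$, the pair $(\alpha,\beta+1)$ is visible, with $r=M$, and the pair
$(\alpha+1,\beta)$ is visible, with $r=0$. By (\ref{crit}), the pair
$(\alpha,\beta)$ is not visible. Lemma \ref{pairs} (iii) now gives
$J=\{\alpha,\alpha+1\}$.

In this situation, Lemma \ref{pairs} (i) shows that no pair with sum less than $h$
is visible. Hence $L_e\subset H$, by (\ref{action}). Finally,
$$P(\alpha,\beta+1)=\sum_{r=u}^M(-1)^{M-r}\binom Mr x^{a+r-u}y^{b+n-r+u},$$
which is the symbol of $(-1)^MB_1$. In the same way, $P(\alpha+1,\beta)$ is the
symbol of $B_2$.\fin

\subsection{Passing from $p^e$ to $p^{e+1}$}

\begin{Proposition}\label{step}
Suppose that $K_e=L_e\ne0$. Then one of the following holds:
\begin{enumerate}
\item[\emph{(a)}] $\dim H=1$;
\item[\emph{(b)}] $p^e$ is critical and $\dim H=2$;
\item[\emph{(c)}] $p^e\le n$ and $K_{e+1}=L_{e+1}\ne0$.
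\end{enumerate}
\end{Proposition}

\Proof We keep the notation of the preceding subsection.

Assume first that no pair with sum $h-1$ is visible. By Lemma \ref{pairs} (i), the
same is true for every smaller sum. So $L_e\subset H$ by (\ref{action}). As
$H\subset K_e=L_e$, we get $H=L_e$. Parts (ii) and (iii) of Lemma \ref{pairs} show
that $J$ is an interval with one or two elements. If it has one element, (a)
holds. If it has two, (b) holds, by Lemma \ref{critical}.

Assume from now on that some pair with sum $h-1$ is visible. Then $R_{N-Q}\ne0$, so
that $Q\le n$. We claim that the visible pairs with sum $h-1$ are exactly the pairs
$(\alpha,h-\alpha-1)$ with $\alpha,\alpha+1\in J$. This condition is necessary, by
Lemma \ref{pairs} (i). It is sufficient when $|J|\ge3$, by Lemma \ref{pairs}
(iii). When $|J|=2$, only one pair satisfies it, and this pair is visible by our
assumption. This proves the claim.

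By (\ref{action}), an element $\sum_{\alpha\in J}\rho_\alpha P(\alpha,h-\alpha)$ of
$K_e$ therefore lies in $K_{e+1}$ if and only if
\begin{equation}\label{rec}
(h-\alpha)\rho_\alpha+(\alpha+1)\rho_{\alpha+1}=0\qquad(\alpha,\,\alpha+1\in J).
\end{equation}
We apply Lemma \ref{recurrence} with $\xi_\alpha=h-\alpha$ and $\eta_\alpha=\alpha$.
Write $h=ph'+h_0$ with $0\le h_0<p$. The cuts occur after the integers congruent to
$h_0$ or to $-1$ modulo $p$. So the pieces are the non-empty intersections of $J$
with the intervals
$$[p\alpha',\,p\alpha'+h_0]\qquad\text{and}\qquad[p\alpha'+h_0+1,\,p\alpha'+p-1],
\qquad\alpha'\in\ZZ.$$
We call them \emph{low} and \emph{high} respectively. Every low piece is free. High
pieces exist only if $h_0<p-1$. At the left end of a high interval we then have
$\eta=h_0+1\ne0$, and at its right end we have $\xi=h_0+1\ne0$. Hence a high piece
is free only if it is the whole of $J$.

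Suppose that there is a low piece. Then $\dim K_{e+1}$ is the number of low pieces.
On the other hand, $N=h'pQ+(M+h_0Q)$. So $L_{e+1}$ is spanned by the classes of the
polynomials
$$(x-y)^M(x^Q-y^Q)^{h_0}x^{\alpha'pQ}y^{(h'-\alpha')pQ},$$
that is, by the elements
$$\sum_{i=0}^{h_0}(-1)^{h_0-i}\binom{h_0}{i}P(p\alpha'+i,\,h-p\alpha'-i),
\qquad\alpha'\in\ZZ.$$
None of the coefficients $\binom{h_0}{i}$ is divisible by $p$. Such an element is
thus non-zero exactly when $[p\alpha',p\alpha'+h_0]$ meets $J$. It follows that
$\dim L_{e+1}$ is also the number of low pieces. Since $L_{e+1}\subset K_{e+1}$, we
obtain (c).

Suppose finally that there is no low piece. Then $J$ is a single high piece, so
that $|J|<p$ and $\dim K_{e+1}=1$. By Lemma \ref{pairs} (i), no pair with sum at
most $h-p$ is visible. By (\ref{action}), every $\partial_t$ with $t\ge pQ$ then
vanishes on $L_e$, which contains $K_{e+1}$. Hence $H=K_{e+1}$, and (a) holds.\fin

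\section{Proofs of Theorems \ref{main} and \ref{bases} and of Corollary
\ref{count}.}\label{proofs}

\noindent\emph{Proof of Theorem \ref{main}.}
We have $K_0=L_0=R_N\ne0$. We apply Proposition \ref{step} for $e=0,1,2,\ldots$ as
long as (c) holds. This cannot go on beyond the first $e$ with $p^e>n$. Hence
either $\dim H=1$, or $\dim H=2$ and $(k,l,n)$ is exceptional. Conversely, if
$(k,l,n)$ is exceptional, then $\dim H\ge2$ by Lemma \ref{critical}.\fin

\noindent\emph{Proof of Theorem \ref{bases}.}
Part (ii) follows from Theorem \ref{main} and Lemma \ref{critical}. For part (i),
we note that $R$ and the $\partial_t$ can be defined over $\ZZ$, and that $R$ is
then a free abelian group. The class of $(x-y)^N$ is killed by every $\partial_t$
with $t\ge1$, and so is its quotient by $p^\kappa$. The reduction of this quotient
modulo $p$ is non-zero, and it is the symbol of $\pm\Theta$.\fin

\noindent\emph{Proof of Corollary \ref{count}.}
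If $u=0$, the first condition in (\ref{crit}) puts $r=0$ in the range of the
second, which therefore fails. The case $v=0$ is similar, with $r=M$. Thus
\begin{equation}\label{weightone}
\dim\BB_n(k,1)=\dim\BB_n(1,l)=1\qquad\text{for all }k,l\in\ZZ,\ n\ge0.
\end{equation}

Now let $a,b\ge1$. A critical power $Q$ satisfies $n<2Q$, so the powers
$Q\le\max(a,b)$ account for finitely many $n$. A power $Q>\max(a,b)$ has $u=a$ and
$v=b$. It is critical if and only if $a+b+n=Q+M$, where $M<Q$ belongs to
$$\mathcal S=\Bigl\{M\ge\max(a,b):\ p\mid\tbinom Mr\text{ for }a\le r\le M-b\Bigr\}.$$
Different pairs $(Q,M)$ give different values of $n$.

Let $p^i\ge a+b$ and $p^i\le M<p^{i+1}$. By Lucas's congruence, $p$ does not divide
$\binom Mr$ for $r=p^i$ and for $r=M-p^i$. If $M\in\mathcal S$, the first value
gives $M-p^i<b$ and the second gives $M-p^i<a$. Conversely, suppose that
$M-p^i<\min(a,b)$. Then $p\nmid\binom Mr$ implies $r\le M-p^i<a$ or
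$r\ge p^i>M-b$, so that $M\in\mathcal S$. Hence $\mathcal S$ has $e\min(a,b)+O(1)$
elements less than $p^e$. Summing over $e\le\log_pY+O(1)$ gives the result.\fin

\section{Brackets of Drinfeld modular forms}

In this section $C$ is the completion of an algebraic closure of $\FF_q((1/T))$,
and $\Omega=C\setminus\FF_q((1/T))$. Let $t(z)$ be the usual parameter at infinity.
An element of $M_k(\nn)$ is a holomorphic function $f$ on $\Omega$ such that
$f|_k\gamma=f$ for $\gamma\in\Gamma(\nn)$, and such that $f|_k\gamma$ is given near
infinity by a power series in $t(z/\nn)$ for every $\gamma\in\GL_2(A)$. It is a
cusp form if none of these series has a constant term.

We need three known facts.
\begin{itemize}
\item The hyperderivatives of a holomorphic function on $\Omega$ are holomorphic
\cite[Theorem 3.1]{US}.
\item If an $A$-periodic holomorphic function is a power series in $t$ near
infinity, then its hyperderivatives of positive order are power series in $t$
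without constant term \cite[Lemma 3.5]{BP}. Replacing $z$ by $\nn z$, we get the
same statement for $t(z/\nn)$.
\item For $\beta\in A$, the Eisenstein series
$$G_{\nn,\beta}(z)=\sum_{(c,d)\equiv(1,\beta)\bmod\nn}\frac1{cz+d}$$
belongs to $M_1(\nn)$ \cite{Gos}.
\end{itemize}

\begin{Lemma}\label{jets}
Let $k\ge1$, $n\ge0$ and $z_0\in\Omega$. Every vector of $C^{n+1}$ is of the form
$(D_if(z_0))_{0\le i\le n}$ for some $\nn$ and some $f\in M_k(\nn)$.
\end{Lemma}

\Proof The union of the spaces $M_k(\nn)$ is a vector space. So the vectors in
question form a subspace $U$ of $C^{n+1}$, which is closed.

On a small closed disc around $z_0$, the quantities $|c'z+d'|$ with
$(c',d')\in A^2\setminus\{0\}$ have a positive lower bound. The terms of
$G_{\nn,\beta}$ other than $1/(z+\beta)$ have denominators
$z+\beta+\nn(c'z+d')$. Hence $G_{\nn,\beta}$ tends to $1/(z+\beta)$ uniformly on
this disc as $\deg\nn\to\infty$, and its Taylor coefficients at $z_0$ converge.
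Taking $f=G_{\nn,\beta}G_{\nn,0}^{k-1}$, we see that $U$ contains the vector
attached to $z^{1-k}/(z+\beta)$, for every $\beta\in A$.

The vectors $\bigl((-1)^i(z_0+\beta)^{-i-1}\bigr)_i$ attached to the functions
$1/(z+\beta)$ span $C^{n+1}$, by Vandermonde's determinant. Multiplication by
$z^{1-k}$ is invertible on Taylor expansions at $z_0$. Thus $U=C^{n+1}$.\fin

\noindent\emph{Proof of Theorem \ref{drinfeld}.}
Let $B\in\BB_n(k,l)$, $f\in M_k(\nn)$ and $g\in M_l(\nn)$. By (\ref{defect}),
$$(\det\gamma)^nB(f,g)|_{k+l+2n}\gamma=B(f|_k\gamma,g|_l\gamma)
\qquad(\gamma\in\GL_2(A)).$$
As $\Gamma(\nn)\subset\SL_2(A)$, the function $B(f,g)$ has weight $k+l+2n$ for
$\Gamma(\nn)$. By the first two facts above it is a modular form, and a cusp form
if $n\ge1$.

Conversely, suppose that $B$ preserves modularity at every level, and let $f,g$ be
as before. We apply (\ref{defect}) to the matrices
$\gamma=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with
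$c\in\nn A$. The left-hand side vanishes, and $X_\gamma(z_0)$ takes infinitely many
values. Hence
$$\sum_{i+i'=m}E_{i,i'}\,D_if(z_0)\,D_{i'}g(z_0)=0\qquad(0\le m<n).$$
By Lemma \ref{jets}, applied at a common level for $f$ and $g$, all the $E_{i,i'}$
with $i+i'<n$ vanish. So $B\in\BB_n(k,l)$. The same Lemma shows that a non-zero
$B$ cannot vanish on all pairs of modular forms.\fin

\section{Transvectants and Specht modules}

In this section we prove Theorem \ref{transv}. We realize $V_\mu$ as the space of
polynomials in $z$ of degree at most $\mu$, with the action $|_{-\mu}$. For
$k=-\mu$ and $l=-\nu$, formula (\ref{Eii}) becomes
\begin{equation}\label{Eneg}
(-1)^{n-i-i'}E_{i,i'}
=\sum_{j=i}^{n-i'}\lambda_j\binom{\mu-i}{j-i}\binom{\nu-i'}{n-j-i'}.
\end{equation}
If $i\le\mu$ and $i'\le\nu$, the right-hand side involves only those $\lambda_j$
with $j\le\mu$ and $n-j\le\nu$. Let $W$ be the space of families $(\lambda_j)$,
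indexed by these $j\in[0,n]$, such that
$$E_{i,i'}=0\qquad\text{for }i\le\mu,\ i'\le\nu,\ i+i'<n.$$

\begin{Lemma}\label{both}
Both spaces in Theorem \ref{transv} are isomorphic to $W$.
\end{Lemma}

\Proof Let $B:V_\mu\times V_\nu\to V_{\mu+\nu-2n}$ be bilinear and equivariant.
The bilinear form $B(f,g)(0)$ can be written uniquely as
$\sum\lambda_{i,j}D_if(0)D_jg(0)$ with $i\le\mu$ and $j\le\nu$. Using the
translations and the diagonal matrices, we see that $B$ has the form
(\ref{shape}), with $j\le\mu$ and $n-j\le\nu$. The hyperderivatives of
$f\in V_\mu$ of order at most $\mu$ can be prescribed at a point, and the others
vanish; the same holds for $V_\nu$. By (\ref{defect}), equivariance is therefore
equivalent to $(\lambda_j)\in W$.

Conversely, an element of $W$ defines an equivariant map from $V_\mu\otimes V_\nu$
to $C(z)$, with the action of weight $-(\mu+\nu-2n)$. Its image consists of
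polynomials and is stable under $z\mapsto-1/z$. So it lies in $V_{\mu+\nu-2n}$.

For the second space we use James's kernel intersection theorem
\cite[Corollary 17.18]{Ja}. It identifies $S^{(\mu+\nu-n,n)}$ with the space of
functions $\lambda$ on the $n$-element subsets of a set $\Sigma$ of size $\mu+\nu$
such that
$$\sum_{I\supset I_0}\lambda(I)=0\qquad\text{for every }I_0\subset\Sigma
\text{ with }|I_0|<n.$$
Write $\Sigma=\Sigma_1\sqcup\Sigma_2$ with $|\Sigma_1|=\mu$ and $|\Sigma_2|=\nu$.
The function $\lambda$ is fixed by $\mathfrak S_\mu\times\mathfrak S_\nu$ if and
only if $\lambda(I)=\lambda_j$ depends only on $j=|I\cap\Sigma_1|$. If $I_0$ has
$i$ elements in $\Sigma_1$ and $i'$ elements in $\Sigma_2$, the sum above is then
the right-hand side of (\ref{Eneg}).\fin

\noindent\emph{Proof of Theorem \ref{transv}.}
By symmetry we may assume that $\mu\ge\nu$, so that $n\le\mu$. If $n\le\nu$, then
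$W\cong\BB_n(-\mu,-\nu)$, which has dimension $1+\chi$ by Theorem \ref{main}.

Suppose that $n>\nu$. The equations $E_{i,i'}=0$ defining $\BB_n(-\mu,-\nu)$ fall
into two groups. Those with $i'\le\nu$ involve only the $\lambda_j$ with
$n-j\le\nu$, and they define $W$. Those with $i'>\nu$ involve only the $\lambda_j$
with $n-j>\nu$. Put $n'=n-\nu-1$ and $i''=i'-\nu-1$. By (\ref{Eii}), the equations
of the second group read
$$\sum_{j=i}^{n'-i''}\lambda_j\binom{-\mu-1+j}{j-i}\binom{n'-j}{n'-j-i''}=0
\qquad(i+i''<n').$$
These are the equations of $\BB_{n'}(-\mu,1)$. Therefore
$$\BB_n(-\mu,-\nu)\cong W\oplus\BB_{n'}(-\mu,1).$$
The last summand has dimension one by (\ref{weightone}), and so $\dim W=\chi$. We
conclude by Lemma \ref{both}.\fin

\section{Classification of the operators invariant under the Lie
algebra.}\label{lie}

Let $\mathcal O$ be the algebra of divided powers over $C$, with basis $z^{(i)}$
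for $i\ge0$, and with the derivation $\partial z^{(i)}=z^{(i-1)}$. For
$\sigma\in C$, let $\mathcal F_\sigma$ be the space $\mathcal O$ on which a vector
field $\varphi\partial$ acts by
$f\mapsto\varphi\,\partial f+\sigma(\partial\varphi)f$. Let $\mathfrak s$ be the
Lie algebra spanned by $\partial$, $z\partial$ and $z^{(2)}\partial$. It is
$\mathfrak{sl}_2$ for $p>2$, and its analogue considered in \cite{BL} for $p=2$.

We look for the $\mathfrak s$-invariant maps
$\mathcal F_\sigma\otimes\mathcal F_\tau\to\mathcal F_\omega$ given by finite sums
$\sum\lambda_{i,j}\,\partial^if\,\partial^jg$ with $\lambda_{i,j}\in\mathcal O$.
Put
$$\theta_\sigma(j)=\binom j2+\sigma j.$$
We call an interval $[s,t]\subset[0,n]$ of integers \emph{admissible} if it is
minimal, for inclusion, among the non-empty intervals which satisfy
$\theta_\sigma(s)=\theta_\tau(n-t)=0$.

\begin{Theorem}
The $\mathfrak s$-invariant operators
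$\mathcal F_\sigma\otimes\mathcal F_\tau\to\mathcal F_\omega$ have as a basis the
operators
$$\sum_{j=s}^t(-1)^j\Bigl(\prod_{i=j+1}^t\theta_\sigma(i)\Bigr)
\Bigl(\prod_{i=s}^{j-1}\theta_\tau(n-i)\Bigr)\,\partial^jf\,\partial^{n-j}g,$$
where $n\ge0$ runs over the integers with $\omega=\sigma+\tau+n$ in $C$, and
$[s,t]$ runs over the admissible intervals of $[0,n]$.
\end{Theorem}

\Proof An operator determines its coefficients, as one sees by evaluating it on
the pairs $(z^{(i)},z^{(j)})$. Invariance under $\partial$ means that the
$\lambda_{i,j}$ are constant. Invariance under $z\partial$ then means that
$\omega=\sigma+\tau+i+j$ whenever $\lambda_{i,j}\ne0$.

The field $z^{(2)}\partial$ acts on $\mathcal F_\sigma$ by
$\ell_\sigma=z^{(2)}\partial+\sigma z$, and Leibniz's rule gives
$$\partial^j\ell_\sigma f=\ell_{\sigma+j}\,\partial^jf
+\theta_\sigma(j)\,\partial^{j-1}f.$$
For $B=\sum_j\lambda_j\,\partial^jf\,\partial^{n-j}g$ with
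$\omega=\sigma+\tau+n$, we deduce that
\begin{multline*}
B(\ell_\sigma f,g)+B(f,\ell_\tau g)-\ell_\omega B(f,g)\\
=\sum_{j=0}^{n-1}\bigl(\theta_\tau(n-j)\lambda_j+\theta_\sigma(j+1)\lambda_{j+1}
\bigr)\,\partial^jf\,\partial^{n-1-j}g.
\end{multline*}
In particular, the different orders $n$ can be treated separately. We apply Lemma
\ref{recurrence} with $J=[0,n]$, $\xi_j=\theta_\tau(n-j)$ and
$\eta_j=\theta_\sigma(j)$. Since $\eta_0=\xi_n=0$, the free pieces are the
admissible intervals. The displayed coefficients are non-zero on such an interval,
and they satisfy the recurrence.\fin

\noindent\textbf{Remarks.} (i) One may replace $\mathcal O$ by its subalgebra
spanned by the $z^{(i)}$ with $i<p^m$, where $p^m>2$. Then $\partial^{p^m}=0$ and
$\theta_\sigma(p^m)=\theta_\tau(p^m)=0$. The same proof shows that a basis is given
by those operators of the Theorem for which $n-p^m<s\le t<p^m$.

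(ii) For odd $p$, let $n_0$ be the residue of $n$ modulo $p$. Each of the intervals
$[pi,pi+n_0]$ with $0\le i\le n/p$ contains an admissible interval. So, on
$\mathcal O$, there are more than $n/p$ independent invariant operators of order
$n$. The uniform bound of Theorem \ref{main} has no analogue for the Lie algebra.

\end{document}
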